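\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Runs and gaps in class bounding sets of\\ character degrees of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Some sets of character degrees force a finite $p$-group to have bounded nilpotence class, and others do not. The problem of deciding which sets are class bounding goes back to Isaacs and Moret\'o. This paper solves it, for every prime $p$, for all sets whose exponents have no gaps of logarithmic length or less: such a set fails to be class bounding if and only if it contains $p^b,p^{b+1},\ldots,p^{2b+1}$ for some $b$. For an arbitrary set this condition is still sufficient, and it is necessary up to gaps of logarithmic length. It is not necessary without qualification, since the set $\{1,4,16,32,64\}$ turns out not to be class bounding.
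\end{abstract}

\section{Introduction}

By a theorem of Isaacs \cite{Is86}, every finite set $\cS$ of powers of a prime $p$ with $1\in\cS$ is the set $\cd(G)$ of irreducible character degrees of a $p$-group $G$ of class at most two. Thus the degrees never force the nilpotence class to be large. They can force it to be small, and $\cS$ is called \emph{class bounding} if the finite $p$-groups with $\cd(G)=\cS$ have bounded class. The problem of determining the class bounding sets was studied in \cite{IM01,IS02,JM02}, and the results on it include the following.
\begin{enumerate}
\item[(a)] The set $\{1,p^a\}$ is class bounding if and only if $a>1$ \cite{IP68}.
\item[(b)] No set containing $p$ is class bounding \cite{IS02}.
\item[(c)] If $p\notin\cS$, and either $|\cS|\leq 3$ or $\cS\subseteq\{1,p^a,p^{a+1},\ldots,p^{2a}\}$, then $\cS$ is class bounding \cite{IM01}.
\item[(d)] The problem is governed by $p$-adic space groups. Using them, Jaikin-Zapirain and Moret\'o \cite{JM02} found further class bounding sets, and also the first sets without $p$ that are not class bounding.
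\end{enumerate}
In view of (d), the presence of $p$ is not the only obstruction. This paper shows that it is the first of a sequence of obstructions, the \emph{runs}
$$\{p^b,p^{b+1},\ldots,p^{2b+1}\},\qquad b\geq 0,$$
and that up to gaps of logarithmic length there are no others. The main results hold for all primes and with no restriction on the size of the degrees.
\begin{description}
\item[Theorem \ref{GapTheorem}.] If $\cS$ is not class bounding, then it has members $p^s$ and $p^n$, with $n\geq 2s+1$, between which consecutive exponents differ by at most $3\log_p n+3$.
\item[Theorem \ref{RunTheorem}.] If $\cS$ contains a run, then $\cS$ is not class bounding.
\item[Theorem \ref{Criterion}.] Let $p^m$ be the largest member of $\cS$, and suppose that consecutive positive exponents of $\cS$ differ either by $1$ or by more than $3\log_p m+3$. Then $\cS$ is class bounding if and only if it contains no run.
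\end{description}
In particular, the interval in (c) cannot be lengthened for any $p$ and $a$. One might expect that the hypothesis on gaps in Theorem \ref{Criterion} could simply be dropped, but it cannot.
\begin{description}
\item[Theorem \ref{ExceptionalTheorem}.] The set $\{1,4,16,32,64\}$, which contains no run, is not class bounding.
\end{description}

These results fall short of a classification of all class bounding sets. Apart from the set of Theorem \ref{ExceptionalTheorem}, they do not decide the sets that satisfy the conclusion of Theorem \ref{GapTheorem} but contain no run. We do not know whether there are exceptional sets for odd $p$, or whether the logarithm can be replaced by a constant.

The closest earlier work is \cite{JM02}. The passage to space groups (Proposition \ref{Reduction}) is their idea, and we include a proof only to have it in the form we need. We also make no claim that every individual set covered by Theorem \ref{RunTheorem} is new. The control of fields of values in Lemma \ref{ChainLemma} goes back to Roquette \cite{Ro58}, and for $p=2$ the lattices of Sections \ref{SectionRuns} and \ref{SectionExceptional} are of the type introduced by Barnes and Wall \cite{BW59}.

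\section{Preliminaries}

This section fixes notation, replaces a sequence of finite groups of growing class by a single pro-$p$ group, and records a way of writing an irreducible character of a $p$-group as an induced character without enlarging its field of values.

\subsection{Characters and degrees}

Throughout, $\cS$ is a finite set of powers of $p$ containing $1$. Characters of pro-$p$ groups are continuous, $\Lin(G)$ is the group of linear characters of $G$, and
$$D(G)=\{t\in\ZZ_{\geq 0}\mid p^t\in\cd(G)\}.$$
We use Clifford theory and Mackey's formula freely (see \cite{Is76}), together with the following standard facts.
\begin{enumerate}
\item[(F1)] If $L$ is an open normal subgroup of $G$, then there is a homomorphism from the group of $G$-invariant linear characters of $L$ to $H^2(G/L,\CC^\times)$ whose kernel consists of those that extend to $G$.
\item[(F2)] If $|P|=p^n$, then $|H^2(P,\CC^\times)|\leq p^{n(n-1)/2}$ \cite{Gr56}.
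\item[(F3)] No group is a finite union of cosets of subgroups of infinite index \cite{Ne54}.
\item[(F4)] Let $C$ be central in $G$, with $C$ and $G/C$ elementary abelian. If $\mu\in\Lin(C)$ and the alternating form $\mu([\cdot,\cdot])$ on $G/C$ has rank $2t$, then every irreducible character of $G$ over $\mu$ has degree $p^t$.
\end{enumerate}

\subsection{Lattice extensions}

A \emph{lattice extension} is a pro-$p$ group $R$ together with an open normal subgroup $L\cong\ZZ_p^d$. Write
$$P=R/L\qquad\text{and}\qquad V=\overline{\QQ}_p\otimes_{\ZZ_p}L,$$
and for $H\leq P$ let $R_H$ be the preimage of $H$ in $R$. Then $R_H$ is again a lattice extension, with the same $L$ and $V$. We identify the algebraic numbers in $\overline{\QQ}_p$ with those in $\CC$, so that submodules of $V$ have ordinary characters.

\begin{proposition}\label{Reduction}
If $\cS$ is not class bounding, then there is a lattice extension $R$ with $\cd(R)\subseteq\cS$ such that $P\neq 1$ acts faithfully and irreducibly on $\QQ_p\otimes L$.
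\end{proposition}

\begin{proof}
Let $d=\max\cS$, and take finite $p$-groups $G_i$ with $\cd(G_i)\subseteq\cS$ whose class tends to infinity. A finite group embeds in the product of its images under the irreducible representations, so we may assume that $G_i$ is a group of monomial matrices of size at most $d$. Its diagonal subgroup $A_i$ has rank at most $d$ and index at most $d!$.

After passing to a subsequence, there are surjections from one finitely generated free pro-$p$ group $\Phi$ onto the $G_i$ under which all the $A_i$ have the same preimage $K$. Put $Q=\Phi/K$, $\Gamma_0=\Phi/\overline{[K,K]}$ and $A=K/\overline{[K,K]}$. Then $G_i=\Gamma_0/B_i$ for open $Q$-submodules $B_i$ of $A$. After passing to a further subsequence, $B_i+p^kA$ is eventually a constant submodule $C_k$ for each $k$. Let $B=\bigcap_k C_k$. Since $C_{k+1}+p^kA=C_k$, compactness gives $B+p^kA=C_k$. Hence every finite quotient of $\Gamma=\Gamma_0/B$ is a quotient of some $G_i$, and $\cd(\Gamma)\subseteq\cS$.

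Suppose that $Q$ acts trivially on $\QQ_p\otimes A/B$. Let $\eta=|Q|-\sum_{x\in Q}x$, so that $\eta^2=|Q|\eta$ and $p^l\eta A\subseteq B$ for some $l$. For large $i$ we have $p^l\eta A_i\subseteq p^{l+1}|Q|A_i$, and applying $\eta$ gives
$$p^l|Q|\eta A_i\subseteq p^{l+1}|Q|\eta A_i.$$
Thus $p^l|Q|\eta A_i=0$. As $|Q|(x-1)=\eta(x-1)$ for $x\in Q$, the group $[A_i,Q]$ has bounded exponent, and hence bounded order. This bounds the class of $G_i$, a contradiction.

Therefore $\QQ_p\otimes A/B$ has a nontrivial irreducible quotient $V_0$. Since $H^2(Q,V_0)=0$, the map $A/B\rightarrow V_0$ extends to a homomorphism $\Gamma\rightarrow V_0\rtimes Q$. Let $P$ be the image of $Q$ in $\mathrm{GL}(V_0)$, let $R$ be the image of $\Gamma$ in $V_0\rtimes P$, and let $L=R\cap V_0$.
\end{proof}

\subsection{Monomial chains}

Let $F=\QQ(e^{2\pi i/p})$ if $p$ is odd, and let $F=\QQ(i)$ if $p=2$. For a finite $p$-group $H$ and a nonzero $\overline{\QQ}_pH$-module $U$, define $s_H(U)$ and $n_H(U)$ by
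\begin{align*}
p^{s_H(U)}&=\text{the largest dimension of an irreducible constituent of $U$},\\
p^{n_H(U)}&=\text{the order of the image of $H$ in $\mathrm{GL}(U)$}.
\end{align*}

\begin{lemma}\label{ChainLemma}
Let $W$ be a nontrivial irreducible module of a finite $p$-group $P$, with character $\chi$ of degree $p^s$. Then there are a subgroup $N$ of index $p^s$ and $\lambda\in\Lin(N)$, of order $p^e>1$ and with kernel $H$, such that $\chi=\Ind_N^P(\lambda)$ and the following hold.
\begin{enumerate}
\item[(a)] $F(\lambda)=F(\chi)$.
\item[(b)] $H$ is the stabilizer in $P$ of a vector of $W$.
\item[(c)] For $0\leq r<s$ there is an $H$-submodule $U\subseteq W$ with $s_H(U)\leq r\leq n_H(U)$.
\item[(d)] Let $0\leq f\leq e-2$, and let $N_f$ be the subgroup of index $p^f$ in $N$ containing $H$. If $I\leq P$ satisfies $I\cap N=N_f$, then $\Ind_{N_f}^I(\lambda_{N_f})$ is irreducible.
\end{enumerate}
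\end{lemma}

\begin{proof}
(a) Suppose $s>0$, and factor out the kernel of $\chi$. A nonabelian $p$-group with no normal subgroup $C_p\times C_p$ is dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Go80}. As the center is cyclic, there is therefore a noncentral normal subgroup $A$ that is either $C_p\times C_p$ or cyclic of order $4$. A constituent $\mu$ of $\chi_A$ has values in $F$, and its inertia group is the centralizer of $A$, which has index $p$. The Clifford correspondent $\theta$ is determined by $\chi$ and $\mu$, so $F(\theta)=F(\chi)$.

Iterating, we obtain subgroups $N=M_0<M_1<\cdots<M_s=P$, each of index $p$ in the next, and irreducible $M_j$-submodules $W_j\subseteq W$, each inducing the next. Their characters satisfy $\chi_j(1)=p^j$ and $F(\chi_j)=F(\chi)$. Put $\lambda=\chi_0$, which is nontrivial because $\chi$ is nontrivial and irreducible.

(b) The stabilizer of the line $W_0$ is $N$, so $H$ is the stabilizer of a vector spanning it.

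(c) Put $j=r+1$ and $U=W_j$. The restriction of $W_j$ to $M_{j-1}\geq H$ is a sum of modules of dimension $p^r$, so $s_H(U)\leq r$. Let $\overline{M}_j$ be the image of $M_j$ in $\mathrm{GL}(W_j)$, let $p^c\geq p$ be the order of its center, and let $\xi$ be a primitive $p^c$th root of unity. The conjugates of $\chi_j$ over $F(\xi)$ are $[F(\lambda):F(\xi)]$ distinct characters with the same central character. Therefore
$$|\overline{M}_j|\geq p^{c}\,p^{2j}\,[F(\lambda):F(\xi)]\geq p^{2j+e-1},$$
where the $-1$ is needed only for $p=2$ and $c=1$. Since $|M_j:H|=p^{j+e}$, we get $n_H(U)\geq j-1=r$.

(d) The extensions of $\lambda_{N_f}$ to $N$ are the $p^f$ characters $\lambda^{1+kp^{e-f}}$. Since $e-f\geq 2$, these are Galois conjugates of $\lambda$ over $F$, and by (a) they induce distinct irreducible characters of $P$. Thus $\Ind_{N_f}^P(\lambda_{N_f})$ has norm $p^f$. By Mackey's formula, this norm counts the double cosets $N_fgN_f$ for which $\lambda$ and $\lambda^g$ agree on $N_f\cap N_f^g$. The $p^f$ double cosets inside $N$ have this property, so no other double coset does. In particular no $g\in I-N_f$ has it, which proves (d).
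\end{proof}

\section{Degrees forced by unbounded class}

This section shows that a set which is not class bounding must nearly contain a run. After stating the result, we give two ways of producing irreducible characters of a lattice extension. The first uses the stabilizer of a vector of $V$, where there are infinitely many linear characters to choose from. The second uses subgroups that need not fix any vector, and replaces genericity by counting. The theorem follows by applying the first repeatedly and the second at most once.

\subsection{Main result}

\begin{theorem}\label{GapTheorem}
Suppose that $\cS$ is not class bounding. Then there are integers $s\geq 0$ and $n\geq 2s+1$ such that
\begin{enumerate}
\item[(a)] $p^s,p^n\in\cS$, and if $s=0$ then $p\in\cS$,
\item[(b)] if $p^i<p^j$ are consecutive members of $\cS$ with $s\leq i<j\leq n$, then $j-i\leq 3\log_p n+3$.
\end{enumerate}
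\end{theorem}

\begin{remark}
In terms of the degrees themselves, $\cS$ must climb from some member to a member larger than its square in steps whose ratios are at most $(pn)^3$.
\end{remark}

\begin{example}
Let $p=2$ and
$$\cS=\{1\}\cup\{2^{100},2^{101},\ldots,2^{200}\}\cup\{2^{240},2^{241},\ldots,2^{480}\}.$$
Since $2\notin\cS$ and $3\log_2 480+3<40$, the exponents $s$ and $n$ would have to lie in the same one of the two intervals. Neither interval is long enough, so $\cS$ is class bounding. By Theorem \ref{RunTheorem} below, $\cS\cup\{2^{201}\}$ is not.
\end{example}

\subsection{Characters with prescribed inertia group}

The first lemma transfers all the degrees of a vector stabilizer to the whole group. It does not require the extension to split.

\begin{lemma}\label{GenericLemma}
Let $R$ be a lattice extension, and let $H$ be the stabilizer in $P$ of a vector of $V$. Then
$$\log_p|P:H|+D(R_H)\subseteq D(R).$$
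\end{lemma}

\begin{proof}
Let $T=\Lin(L)$. For $K\leq P$, the group $T^K$ of $K$-invariant characters is dual to $L/[L,K]$, which has rank $\dim V^K$. If $g\in P-H$, then $\dim V^{\langle H,g\rangle}<\dim V^H$, so $T^{\langle H,g\rangle}$ has infinite index in $T^H$. By (F1), the image of $\Lin(R_H)$ in $T^H$ has finite index. Hence the $\psi\in\Lin(R_H)$ for which $\psi_L$ is $g$-invariant form a subgroup of infinite index.

Let $\theta\in\Irr(R_H)$, and let $\mu$ be a constituent of $\theta_L$. For each $g\in P-H$, the set of $\psi$ for which $\mu\psi_L$ is $g$-invariant is either empty or a coset of that subgroup. By (F3), some $\psi$ lies in none of these sets. The inertia group of $\mu\psi_L$ is then contained in $R_H$, so $\theta\psi$ induces irreducibly to $R$.
\end{proof}

With the notation of Lemma \ref{ChainLemma}, Lemma \ref{GenericLemma} gives $s+e\in D(R)$, and clearly $s\in D(R)$. The next lemma supplies most of the exponents in between, and it is the source of the logarithm in Theorem \ref{GapTheorem}.

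\begin{lemma}\label{CountingLemma}
Let $R$ be a lattice extension with $|P|\leq p^n$. Let $W\subseteq V$ be a nontrivial irreducible submodule, and let $s$ and $e$ be as in Lemma \ref{ChainLemma}. If $f\leq e-2$ and $p^{f-1}>n^3$, then $s+f\in D(R)$.
\end{lemma}

\begin{proof}
Note that $f\geq 1$ and $n\geq e\geq 3$. Let $\zeta$ be a primitive $p^e$th root of unity, $\cO=\ZZ_p[\zeta]$ and $\pi=\zeta-1$. Since $\lambda$ occurs in $V$, there is a nonzero $N$-map $L\rightarrow\QQ_p(\zeta)$, where $N$ acts through $\lambda$. As $H^2(N,\QQ_p(\zeta))=0$, it extends to a homomorphism $R_N\rightarrow\QQ_p(\zeta)\rtimes\langle\zeta\rangle$ with linear part $\lambda$. The translations in the image form a nonzero fractional ideal, and an element with linear part $\zeta$ has a fixed point. After an affine change of coordinate we therefore have a surjection
$$R_N\longrightarrow\cO\rtimes\langle\zeta\rangle,$$
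under which $R_{N_f}$ is the preimage of $\cO\rtimes\langle\zeta^{p^f}\rangle$. Since $(\zeta^{p^f}-1)\cO=\pi^{p^f}\cO$, the characters of $\cO/\pi^{p^f}\cO$, extended trivially to $\langle\zeta^{p^f}\rangle$, give a subgroup $X\leq\Lin(R_{N_f})$. Those that are invariant under $R_{N_{f-1}}$ lie in the subgroup $X_0$ of characters of $\cO/\pi^{p^{f-1}}\cO$, and
\begin{equation}\label{LargeIndex}
\log_p|X:X_0|=p^f-p^{f-1}>n^3.
\end{equation}

For $N_f\leq I\leq P$ and $g\in P$, let
\begin{align*}
X(I)&=\{\psi\in X\mid \psi\text{ extends to a linear character of }R_I\},\\
X(I;g)&=\{\psi\in X(I)\mid \psi_L\text{ is $g$-invariant}\}.
\end{align*}
We claim that, with $I'=\langle I,g\rangle$,
\begin{equation}\label{OneStep}
|X(I;g):X(I')|\leq p^{n(n-1)/2+n}.
\end{equation}
Indeed, if $\psi\in X(I;g)$, then $\psi_L$ is $I'$-invariant. By (F1) and (F2), on a subgroup of index at most $p^{n(n-1)/2}$ the character $\psi_L$ has an extension $\tilde\psi$ to $R_{I'}$. On that subgroup, $\psi\mapsto\psi\tilde\psi^{-1}|_{R_{N_f}}$ is a homomorphism to the quotient of $\Lin(N_f)$ by the restrictions of $\Lin(I')$, and its kernel is $X(I')$. This proves (\ref{OneStep}).

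Put $h=n(n-1)/2+2n$, so that $h\leq n^2$. Choose $I\geq N_f$ maximal subject to
$$|X:X(I)|\leq|I:N_f|^h,$$
a condition satisfied by $N_f$. Then $|X:X(I)|\leq p^{n^3}$, so $X(I)\nsubseteq X_0$ by (\ref{LargeIndex}). Thus $I$ does not contain $N_{f-1}$, and since $N/N_f$ is cyclic,
$$I\cap N=N_f.$$
Moreover, (\ref{OneStep}) and the maximality of $I$ give $|X(I):X(I;g)|>p^n$ for every $g\in P-I$. There are fewer than $p^n$ such $g$, so some $\psi\in X(I)$ lies in none of the subgroups $X(I;g)$. The inertia group of $\psi_L$ is then exactly $R_I$.

Let $\tilde\psi$ be an extension of $\psi$ to $R_I$, and let $\varphi=\Ind_{N_f}^I(\lambda_{N_f})$, which is irreducible by Lemma \ref{ChainLemma}(d). Then $\tilde\psi\varphi$ is an irreducible character of $R_I$ over $\psi_L$. It induces an irreducible character of $R$ of degree $|P:N_f|=p^{s+f}$.
\end{proof}

\subsection{Proof of Theorem \ref{GapTheorem}}

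Irreducibility of $V$ is lost when we pass to a subgroup, so the induction is carried out for arbitrary submodules. For $n\geq 1$, put
$$w=\lfloor 3\log_p n\rfloor+2,\qquad\text{so that}\qquad p^{w-1}>n^3.$$

\begin{lemma}\label{InductionLemma}
Let $R$ be a lattice extension with $|P|\leq p^n$, let $U\subseteq V$ be a nonzero submodule, and let $r$ be an integer with $s_P(U)\leq r\leq n_P(U)$. Then $D(R)$ contains an integer $t$ with $r-w\leq t\leq r$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, with $n$ fixed. If $r=0$, take $t=0$. Otherwise $P$ acts nontrivially on $U$, so $U$ has a nontrivial irreducible submodule $W$ of dimension $p^s$, where $s=s_P(U)$. Let $H$ and $e$ be as in Lemma \ref{ChainLemma}.

Suppose first that $r<s+e$. If $r-s\leq w$, take $t=s$. Otherwise $f=r-s-1$ satisfies $w\leq f\leq e-2$, and Lemma \ref{CountingLemma} allows us to take $t=r-1$.

Now suppose that $r'=r-s-e\geq 0$. There is an $H$-submodule $U'$ with $s_H(U')\leq r'\leq n_H(U')$. For $r'<s$ this is Lemma \ref{ChainLemma}(c). For $r'\geq s$ we may take $U'=U$, because $|P:H|=p^{s+e}$ gives
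$$s_H(U)\leq s\leq r'\leq n_P(U)-s-e\leq n_H(U).$$
Since $H<P$, induction gives $t'\in D(R_H)$ with $r'-w\leq t'\leq r'$. By Lemma \ref{ChainLemma}(b) and Lemma \ref{GenericLemma}, $t=t'+s+e$ lies in $D(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GapTheorem}]
Let $R$ be given by Proposition \ref{Reduction}, and put $s=s_P(V)$ and $p^n=|P|$. Then $p^s\in\cd(P)\subseteq\cS$, and $n\geq 2s+1$ because $P\neq 1$. As the action is faithful, some vector of $V$ has trivial stabilizer, so $p^n\in\cS$ by Lemma \ref{GenericLemma}.

If $s=0$, then $P$ is abelian and hence cyclic, and $L\cong\ZZ_p[\zeta]$ with a generator of $P$ acting as the root of unity $\zeta$. A character of $L/(\zeta-1)^2L$ that is nontrivial on $(\zeta-1)L$ has a stabilizer of index $p$ in $P$. It extends to its inertia group, since the stabilizer is cyclic, so $p\in\cS$. This proves (a).

For (b), apply Lemma \ref{InductionLemma} with $U=V$ and $r=j-1$. The resulting $t$ satisfies $j-1-w\leq t\leq i$, so $j-i\leq w+1\leq 3\log_p n+3$.
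\end{proof}

\section{Groups of unbounded class and the criterion}\label{SectionRuns}

This section proves a converse to Theorem \ref{GapTheorem}. We construct a lattice for the Heisenberg group of order $p^{2b+1}$ that contributes no degrees strictly between $1$ and $p^b$, and then attach further pieces that contribute exactly the remaining members of $\cS$. Together the two theorems give the criterion stated in the introduction.

\subsection{A filtered lattice}\label{SectionLattice}

Fix $b\geq 0$, a primitive $p$th root of unity $\zeta$, and $\pi=\zeta-1$. Let
$$V_0=\QQ(\zeta)[X_1,\ldots,X_b]/(X_1^p-1,\ldots,X_b^p-1).$$
Let $E$ be the group of operators on $V_0$ generated by $Z=\langle\zeta\rangle$, the multiplications $X_l$, and the substitutions $Y_l:X_l\mapsto\zeta X_l$. Then $|E|=p^{2b+1}$, and the commutator is a nondegenerate alternating form on $\overline{E}=E/Z$. The trace vanishes on $E-Z$, so for $H\leq E$,
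\begin{equation}\label{FixedDimension}
\dim_{\QQ(\zeta)}V_0^H=\left\{\begin{array}{ll} p^b/|H|, & \text{if $H\cap Z=1$,}\\ 0, & \text{otherwise.}\end{array}\right.
\end{equation}
For $k=(k_1,\ldots,k_b)$ with $0\leq k_l<p$, put $e_k=\prod_l(X_l-1)^{k_l}$ and $|k|=\sum_l k_l$. For $m\in\ZZ$, let
$$L_m=\ZZ[\zeta]\text{-span}\{\pi^je_k\mid j\in\ZZ,\ 2j+|k|\geq m\},$$
so that $\pi L_m=L_{m+2}$. Call an $E$-module \emph{tame} if each of its elements either is fixed by $E$ or has an abelian stabilizer. Submodules and direct sums of tame modules are tame.

\begin{lemma}\label{TameLemma}\hfill
\begin{enumerate}
\item[(a)] For all $g\in E$ and $m\in\ZZ$, $(g-1)L_m\subseteq L_{m+1}$.
\item[(b)] The module $\mathrm{Hom}(L_0,\CC^\times)$ is tame.
\item[(c)] There is a finite $\FF_pE$-module $\widetilde{C}$ with a tame submodule $C$ of index $p$ such that every element of $\widetilde{C}-C$ has trivial stabilizer.
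\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to check this on generators, and so we may assume $b=1$. Put $x=X_1-1$. Multiplication by $x$ sends $e_k$ to $e_{k+1}$ for $k<p-1$, and
$$xe_{p-1}=-\sum_{0<i<p}\binom{p}{i}e_i\in L_{2(p-1)+1}\subseteq L_p.$$
Also $(Y_1-1)e_k=(\zeta x+\pi)^k-x^k\in L_{k+1}$.

(b) Suppose that $\mu\in\mathrm{Hom}(L_0,\CC^\times)$ has a nonabelian stabilizer, and choose $g,h$ in it with $gh=\zeta hg$. For $v\in L_{-1}$,
$$\pi hgv=(g-1)(h-1)v-(h-1)(g-1)v\in(g-1)L_0+(h-1)L_0.$$
Hence $\mu$ is trivial on $\pi L_{-1}=L_1$, and by (a) it is fixed by $E$.

(c) Write characters additively. Let $C=\Lin(L_0/L_2)\oplus\overline{E}$, with trivial action on $\overline{E}$. This module is tame and elementary abelian, and $Z$ acts trivially on it. Choose $\mu\in\Lin(L_0/L_3)$ that is nontrivial on $L_2$. By (a), $c(g)=(g\mu-\mu,\bar g)$ is a cocycle with values in $C$. If $g\neq 1$, then $v\mapsto gv+c(g)$ has no fixed point in $C$: for $g\notin Z$ it changes the second coordinate, and for $g\in Z$ it is translation by $c(g)\neq 0$. Now let $\widetilde{C}=C\oplus\FF_p$, with $g(v,a)=(gv+ac(g),a)$.
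\end{proof}

The main theorem of the section is proved from this lemma in Section \ref{SectionPrescribing}.

\begin{theorem}\label{RunTheorem}
Suppose that $\{p^b,p^{b+1},\ldots,p^{2b+1}\}\subseteq\cS$ for some $b\geq 0$. Then there are finite $p$-groups $G$ of arbitrarily large class with $\cd(G)=\cS$.
\end{theorem}

\subsection{Prescribing the remaining degrees}\label{SectionPrescribing}

We need a version of the class two groups of \cite{Is86} in which the degree is determined by the central character. For $I\subseteq\{1,\ldots,k\}$, let $J$ be the nilpotent $k\times k$ Jordan block, and let $Q(I,k)$ be the set $\FF_p^k\times\FF_p^k\times\FF_p^I$ with product
$$(x,y,c)(x',y',c')=\big(x+x',\ y+y',\ c+c'+(x^{T}J^{k-t}y')_{t\in I}\big).$$
If $a\in\FF_p^I$ is nonzero, then the rank of $\sum_t a_tJ^{k-t}$ is $t(a)=\max\{t\mid a_t\neq 0\}$. By (F4), the irreducible characters over the character of $\FF_p^I$ indexed by $a$ all have degree $p^{t(a)}$. Those over the trivial character are linear.

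\begin{proof}[Proof of Theorem \ref{RunTheorem}]
Let
$$I_-=\{t\mid p^t\in\cS,\ 1\leq t\leq b\}\qquad\text{and}\qquad I_+=\{t-2b-1\mid p^t\in\cS,\ t>2b+1\}.$$
Put $\widehat{E}=Q(I_-,b)$ if $b\geq 1$, and $\widehat{E}=E$ if $b=0$. Since $Q(\{b\},b)\cong E$ for $b\geq 1$, in both cases $\widehat{E}$ maps onto $E$ with central kernel, and $\cd(\widehat{E})=\{p^t\in\cS\mid t\leq b\}$.

For $m\geq 1$, let $A$ be the finite $E$-module with
$$\Lin(A)=\Lin(L_0/p^mL_0)\oplus\widetilde{C}^{I_+}.$$
The trivial quotient $(\widetilde{C}/C)^{I_+}$ of $\Lin(A)$ is dual to a subgroup $A_0\cong\FF_p^{I_+}$ of $A$ that is central in $A\rtimes\widehat{E}$. Fix $k$ with $I_+\subseteq\{1,\ldots,k\}$, and let $G$ be the central product of $A\rtimes\widehat{E}$ and $Q(I_+,k)$ over $A_0$. Since $Z$ acts on $L_0$ by $\zeta$, the class of $G$ is at least $m$.

The irreducible characters of $G$ are the products $\theta\otimes\eta$ of irreducible characters of the two factors that lie over the same character $a$ of $A_0$. Each $\theta$ is given by some $\mu\in\Lin(A)$ and an arbitrary irreducible character $\varphi$ of its stabilizer $\widehat{E}_\mu$, and
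$$\theta(1)=|E:E_\mu|\,\varphi(1).$$
If $a$ is trivial, then $\eta$ is linear and $\mu$ lies in the tame module $\Lin(L_0/p^mL_0)\oplus C^{I_+}$. Thus there are three cases.
\begin{enumerate}
\item[(1)] If $a$ is nontrivial, then $E_\mu=1$ and $\varphi$ is linear, so the degree is $p^{2b+1+t(a)}$. We obtain exactly the members of $\cS$ larger than $p^{2b+1}$.
\item[(2)] If $a$ is trivial and $E_\mu=E$, then the degree is $\varphi(1)$. We obtain exactly the members of $\cS$ that are at most $p^b$.
\item[(3)] If $a$ is trivial and $E_\mu$ is abelian, then the image of $E_\mu$ in $\overline{E}$ has dimension $j\leq b$. Hence $p^{2b-j}\leq|E:E_\mu|\leq p^{2b+1-j}$, and $\varphi(1)\leq p^{j/2}$ because the center of $\widehat{E}_\mu$ has index at most $p^j$. The degree lies between $p^b$ and $p^{2b+1}$.
\end{enumerate}
It remains to see that $p^{2b+1-j}$ occurs for $0\leq j\leq b$. Let $H=\langle X_1,\ldots,X_j\rangle$. By (\ref{FixedDimension}), every larger subgroup has a smaller fixed space, so some homomorphism $L_0\rightarrow\ZZ$ has stabilizer exactly $H$. For large $m$ its reduction modulo $p^m$ has the same stabilizer, and taking $\varphi$ trivial gives the required degree. Hence $\cd(G)=\cS$ for all large $m$.
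\end{proof}

\subsection{Consequences for sets without short gaps}

Let $p^m$ be the largest member of $\cS$. A \emph{short gap} of $\cS$ is a pair of consecutive members $p^i<p^j$ with $i\geq 1$ and
$$2\leq j-i\leq 3\log_p m+3.$$

\begin{theorem}\label{Criterion}
Suppose that $\cS$ has no short gaps. Then $\cS$ is class bounding if and only if there is no $b\geq 0$ with $\{p^b,p^{b+1},\ldots,p^{2b+1}\}\subseteq\cS$.
\end{theorem}

\begin{proof}
If there is such a $b$, apply Theorem \ref{RunTheorem}. Conversely, suppose that $\cS$ is not class bounding, and let $s$ and $n$ be given by Theorem \ref{GapTheorem}. If $s=0$, then $p\in\cS$ and we take $b=0$. Otherwise, since $n\leq m$ and there are no short gaps, consecutive exponents between $s$ and $n$ differ by $1$. As $n\geq 2s+1$, we take $b=s$.
\end{proof}

\section{An explicit exceptional set}\label{SectionExceptional}

This section shows that a short gap can really occur in Theorem \ref{GapTheorem}. In the notation of Lemma \ref{ChainLemma}, the example has $s=e=2$, and the exponent $s+1$ is missing.

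\begin{theorem}\label{ExceptionalTheorem}
There are finite $2$-groups $G$ of arbitrarily large class with $\cd(G)=\{1,4,16,32,64\}$.
\end{theorem}

Take $p=2$ and $b=2$ in Section \ref{SectionLattice}, and extend scalars to $\QQ_2(i)$. Let $P=\langle i\rangle E$, a group of order $64$. Let $\varpi=1+i$, and let $\Lambda$ be the $\ZZ_2[i]$-span of the four vectors $\varpi^{-|k|}e_k$. By Lemma \ref{TameLemma}(a), $(g-1)\Lambda\subseteq\varpi\Lambda$ for all $g\in P$. Put
$$\overline{\Lambda}=\Lambda/\varpi\Lambda\qquad\text{and}\qquad\overline{P}=P/\langle-1\rangle,$$
and let $\gamma(g)$ be the endomorphism of $\overline{\Lambda}$ induced by $(g-1)/\varpi$. Then $\gamma$ is a linear function on $\overline{P}\cong\FF_2^5$. Define a quadratic form $q$ on $\overline{P}$, with polarization $\omega$, by
$$g^2=(-1)^{q(g)}\qquad\text{and}\qquad[g,h]=(-1)^{\omega(g,h)}.$$
Let $z\in\overline{P}$ be the image of $i$, and let $\Tr$ be the trace from $\FF_{16}$ to $\FF_2$. The first lemma gives coordinates in which to compute.

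\begin{lemma}\label{Coordinates}
There are identifications $\overline{P}=\FF_2z\oplus\FF_{16}$ and $\overline{\Lambda}=\FF_{16}$ under which
$$\omega(\varepsilon z+x,\varepsilon'z+y)=\Tr(xy^4)\qquad\text{and}\qquad\gamma(\varepsilon z+x)v=\varepsilon v+x^4v^2+x^8v^8.$$
\end{lemma}

\begin{proof}
The radical of $\omega$ is spanned by $z$, and $q(z)=1$. All quadratic forms on $\FF_2^5$ with these properties are isometric, so we may take $q(\varepsilon z+x)=\varepsilon+x^5+x^{10}$, whose polarization is as stated. We have $\gamma(z)=1$, and $(g-1)^2=g^2+1-2g$ gives $\gamma(g)^2=q(g)$. Thus $\overline{\Lambda}$ is a $4$-dimensional module for the Clifford algebra of $(\FF_{16},q)$. This algebra is $M_4(\FF_2)$, so there is only one such module. The formula in the statement defines one, since $v'=x^4v^2+x^8v^8$ satisfies
\[x^4v'^2+x^8v'^8=x^4(x^8v^4+xv)+x^8(x^2v+x^4v^4)=(x^5+x^{10})v.\qedhere\]
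\end{proof}

Let $\alpha\in\FF_{16}$ satisfy $\alpha^4=\alpha+1$. Then $\alpha$ generates $\FF_{16}^\times$, and for $0\leq k<15$,
\begin{equation}\label{Traces}
\Tr(\alpha^k)=0\qquad\text{if and only if}\qquad k\in\{0,1,2,4,5,8,10\}.
\end{equation}
Define $\delta:\overline{P}\rightarrow\overline{\Lambda}$ by $\delta(\varepsilon z+x)=\alpha^{-1}x$, and define an alternating map $\kappa:\overline{P}\times\overline{P}\rightarrow\overline{\Lambda}\oplus\FF_2$ by
$$\kappa(g,h)=\big(\gamma(g)\delta(h)+\gamma(h)\delta(g),\ \omega(g,h)\big).$$
The next two lemmas will exclude the degrees $2$ and $8$, respectively.

\begin{lemma}\label{NoTwo}
For every nonzero linear functional $\ell$ on $\overline{\Lambda}\oplus\FF_2$, the form $\ell\circ\kappa$ has rank $4$.
\end{lemma}

\begin{proof}
We first show that $\kappa$ is nonzero on every plane in $\overline{P}$. A plane has a basis $g=\varepsilon z+ty$, $h=y$ with $y\in\FF_{16}^\times$ and $t\in\FF_{16}$, and
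$$\kappa(g,h)=\big(\varepsilon\alpha^{-1}y+\alpha^{-2}y^6(t^2+t)^2,\ \Tr(ty^5)\big).$$
If $\varepsilon=0$, then $t\notin\FF_2$ and the first coordinate is nonzero. If $\varepsilon=1$ and the first coordinate is zero, then $(t^2+t)^2=\alpha y^{-5}\in\{\alpha,\alpha^6,\alpha^{11}\}$. The left side has trace zero, so (\ref{Traces}) gives $y^5=1$ and $t^2+t=\alpha^8$. The second coordinate is then
$$\Tr(t)=(t+t^2)+(t+t^2)^4=\alpha^8+\alpha^2=1.$$

It follows that for each of the $31$ nonzero $g\in\overline{P}$ the image of $\kappa(g,\cdot)$ has dimension $4$, so $g$ lies in the radical of $\ell\circ\kappa$ for exactly one nonzero $\ell$. Each of these $31$ forms has a nonzero radical, since $\dim\overline{P}$ is odd. Hence every radical has dimension $1$.
\end{proof}

\begin{lemma}\label{NoEight}
Let $u\in\FF_{16}^\times$, and let $\overline{P}_u=\{g\in\overline{P}\mid\Tr(u\,\gamma(g)v)=0\text{ for all }v\in\overline{\Lambda}\}$. Then $|\overline{P}_u|=4$, and $\Tr(u\,\delta(g))=1$ for some $g\in\overline{P}_u$.
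\end{lemma}

\begin{proof}
By Lemma \ref{Coordinates},
$$\Tr\big(u\,\gamma(\varepsilon z+x)v\big)=\Tr\big((\varepsilon u+u^8x^2+u^2x)v\big).$$
Write $x=u^9t$ and $\nu=u^5\in\{1,\alpha^5,\alpha^{10}\}$. Then $g=\varepsilon z+x$ lies in $\overline{P}_u$ if and only if $t^2+t=\varepsilon\nu$. Since $\Tr(\nu)=0$, there are two solutions for each $\varepsilon$. Furthermore, $u\,\delta(g)=\alpha^{-1}\nu^2t$. If $\nu=1$ or $\nu=\alpha^5$, take $\varepsilon=0$ and $t=1$, which gives $\alpha^{14}$ or $\alpha^9$. If $\nu=\alpha^{10}$, take $\varepsilon=1$ and $t=\alpha^2$, which gives $\alpha^6$. All three have trace $1$ by (\ref{Traces}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExceptionalTheorem}]
Since $P$ acts trivially on $\overline{\Lambda}$, the set
$$R=\{(v,g)\in\Lambda\rtimes P\mid\bar v=\delta(\bar g)\}$$
is a subgroup. It is a lattice extension with $L=\varpi\Lambda$ and $R/L=P$, and it contains $\sigma=(0,-1)$. For $(v,g)\in R$,
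\begin{equation}\label{SigmaCommutator}
\sigma\,(v,g)\,\sigma^{-1}(v,g)^{-1}=(-2v,1)=(i\varpi^2v,1).
\end{equation}
Let $\chi\in\Irr(R)$ lie over $\mu\in\Lin(L)$. Then $\chi(1)$ divides $64$, and there are three cases.
\begin{enumerate}
\item[(1)] Suppose that $\mu$ is nontrivial on $\varpi^3\Lambda=2L$. Then $-1$ does not fix $\mu$, so the stabilizer of $\mu$ embeds in $\overline{P}$ as a subspace on which $q$ vanishes. It has order at most $4$, and $\chi(1)\geq 16$.
\item[(2)] Suppose that $\mu$ is trivial on $\varpi^3\Lambda$ but not on $\varpi^2\Lambda$. Then $\mu(\varpi^2v)=(-1)^{\Tr(u\bar v)}$ for some $u\neq 0$, and the stabilizer of $\mu$ in $P$ is the preimage of $\overline{P}_u$. By Lemma \ref{NoEight} it has index $8$. By the same lemma and (\ref{SigmaCommutator}), $\mu$ is nontrivial on a commutator of two elements of its inertia group. Hence $\mu$ does not extend to that group, and $\chi(1)\geq 16$.
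\item[(3)] Suppose that $\mu$ is trivial on $\varpi^2\Lambda$, so that $\chi$ is a character of $R/\varpi^2\Lambda$. In this group $L$ and $\sigma$ generate a central subgroup isomorphic to $\overline{\Lambda}\oplus\FF_2$, with quotient $\overline{P}$ and commutator map $\kappa$. By Lemma \ref{NoTwo} and (F4), $\chi(1)$ is $1$ or $4$, and both values occur.
\end{enumerate}
Thus $\cd(R)\subseteq\{1,4,16,32,64\}$. The character of $P$ on $V=\overline{\QQ}_2\otimes_{\ZZ_2}L$ vanishes outside $\langle-1\rangle$, so $\dim V^H$ is $8/|H|$ if $-1\notin H$ and is $0$ otherwise. Hence $1$, $\langle X_1\rangle$ and $\langle X_1,X_2\rangle$ are stabilizers of vectors, and Lemma \ref{GenericLemma} gives the degrees $64$, $32$ and $16$.

For large $m$, the finite group $R/2^mL$ therefore has degree set $\{1,4,16,32,64\}$. Its class is at least $m$, because $\sigma$ inverts $L$.
\end{proof}

\begin{remark}
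The set of Theorem \ref{ExceptionalTheorem} has exactly one short gap, between $4$ and $16$, and it contains no run. Thus the hypothesis of Theorem \ref{Criterion} cannot be omitted when $p=2$.
\end{remark}

\end{document}
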